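\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{mainlemma}{Main Lemma}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\def\Diff{\mathrm{Diff}_{\mu}^{1}(M)}
\def\SL{\mathrm{SL}(2,\mathbb{R})}
\def\LE{\mathrm{LE}}
\def\Per{\mathrm{Per}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\UU{\mathcal{U}}
\def\eps{\varepsilon}

\begin{document}

\title{A short proof of the genericity of zero Lyapunov exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ma\~n\'e and Bochi that a $C^1$-generic
area preserving diffeomorphism of a compact surface is Anosov or has vanishing
Lyapunov exponents almost everywhere. The proof uses a single perturbation (a
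shear, a small rotation and another shear) inside a single Rokhlin tower, and
does not involve the Oseledets splitting. It also gives the corresponding
dichotomy for continuous $\SL$-cocycles.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Consider a closed connected smooth Riemannian surface $M$, with its area $\mu$
scaled to have total mass one. We write $\Diff$ for the space of $C^1$
diffeomorphisms that preserve $\mu$, with the $C^1$ topology. By the subadditive
ergodic theorem, each $f\in\Diff$ has an upper Lyapunov exponent
\[
\lambda^+(f,x)=\lim_{n\to+\infty}\frac1n\log\|Df^n_x\|\ \geq 0
\]
at almost every point. Our purpose is to give a simple proof of the following
result.

\begin{theoremA}[Ma\~n\'e, Bochi]
For all $f$ in a residual subset of $\Diff$, either $f$ is Anosov or
$\lambda^+(f,\cdot)$ vanishes $\mu$-almost everywhere.
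\end{theoremA}

Ma\~n\'e stated the theorem in \cite{ManeICM} and left an outline
\cite{ManeSketch}. The first complete proof is due to Bochi \cite{B02}. It was
extended to higher dimension by Bochi and Viana \cite{BV05} and by Bochi
\cite{B10}, who also simplified the global part of the argument. For expositions
in the easier setting of linear cocycles, see \cite{ABnotes} and
\cite[chapter 9]{Viana}.

The proofs for diffeomorphisms that we know follow a common plan. Where the
Oseledets splitting fails to be dominated, one perturbs $f$ so as to send the
expanding direction to the contracting one. On a surface, domination can fail in
three ways, and each has its own perturbation. The hardest one consists of nested
rotations, whose elliptical supports have to be fitted to each other along the
orbit. These perturbations are placed near the middle of long orbit segments,
their effect is estimated through Oseledets' theorem, and the segments are
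assembled into towers.

We keep the idea of cancelling the growth of one part of an orbit segment against
that of the other part, and carry it out as follows.
\begin{itemize}
\item We perturb at a \emph{critical point}, where some vector $v$ does not grow
for a long time, in the past or in the future. A large shear along $v$ can then be
spread over the past, and another one over the future. With one small rotation in
between, they send \emph{any} line to \emph{any} line. So there are no cases to
distinguish.
\item All the maps are built in one open set and moved along the orbit by
conjugation with the iterates of $f$. Their composition telescopes exactly, and no
supports have to be fitted.
\item Since the two lines are arbitrary, we can use singular directions of finite
products instead of Oseledets directions. The orbit segments then need no
asymptotic regularity, and an ordinary Rokhlin tower is enough.
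\end{itemize}

Several ingredients are borrowed. The semicontinuity argument, the use of towers
and the twist maps of lemma~\ref{l.twist} come from \cite{ManeSketch,B02}. The
characterization of hyperbolicity by the absence of bounded vectors goes back to
Sacker and Sell \cite{SS}, Selgrade \cite{Selgrade} and Ma\~n\'e \cite{ManeQA}; we
prove the version we need. The word ``critical'' follows Pujals and Rodriguez
Hertz \cite{PRH}. Balancing the two parts of a product by an intermediate value
argument, and then matching their singular directions, is an idea of Avila and
Bochi \cite{AB07}, who used it for cocycles over a minimal base. Transporting a
perturbation by conjugation is a standard device. What we have not seen elsewhere
is the construction with two shears at a critical point.

Apart from textbook facts, we quote two theorems, stated in
section~\ref{ss.reduction}. They serve only to discard hyperbolic sets of positive
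measure, and are quoted for the same purpose in \cite{B02}. The conservative
Kupka--Smale theorem, which is also used there, is not needed.

The same argument gives the dichotomy for cocycles \cite[theorem C]{B02}, as we
show in section~\ref{s.cocycles}.

\begin{theoremB}[Bochi]
Let $\mu$ be a regular Borel probability on a compact Hausdorff space $X$, and
let $T$ be an ergodic automorphism of $(X,\mu)$. Then a generic
$A\in C(X,\SL)$ is uniformly hyperbolic over $T$ or has zero Lyapunov exponent.
\end{theoremB}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We denote by $R_\theta$ the rotation of $\RR^2$ by the angle $\theta$. We often use
that an area preserving linear map $A$ between Euclidean planes satisfies
$\|A^{-1}\|=\|A\|\geq1$.

\subsection{The integrated exponent and hyperbolic sets}\label{ss.reduction}

By bounded convergence and subadditivity,
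\begin{equation}\label{e.inf}
\LE(f):=\int_M\lambda^+(f,x)\,d\mu(x)
=\inf_{N\geq1}\frac1N\int_M\log\|Df^N\|\,d\mu .
\end{equation}
In particular, $\LE$ is upper semicontinuous on $\Diff$.

A compact invariant set is \emph{hyperbolic} if over it there is a continuous
invariant splitting $E^s\oplus E^u$ whose summands are contracted, at a uniform
exponential rate, by the forward and the backward iterates of $Df$ respectively.
If $M$ itself is hyperbolic then $f$ is \emph{Anosov}; this is an open condition.
The two theorems that we quote are:
\begin{itemize}
\item[(a)] $C^\infty$ diffeomorphisms are dense in $\Diff$ (Zehnder
\cite{Zehnder}; see \cite{Avila} for a statement that includes non-orientable
manifolds).
\item[(b)] If $f\in\Diff$ is $C^2$ and has a hyperbolic set of positive measure,
then $f$ is Anosov (\cite{BV04}, \cite[theorem 1.2]{Xia}).
\end{itemize}
They reduce theorem A to the next statement.

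\begin{proposition}\label{p.main}
Suppose that all hyperbolic sets of $f\in\Diff$ have measure zero. Then
$\inf_{g\in\UU}\LE(g)=0$ for every neighborhood $\UU$ of $f$.
\end{proposition}

Indeed, for each $k\in\NN$, the diffeomorphisms that are Anosov or satisfy
$\LE<1/k$ form an open set. This set is dense by (a), (b) and the proposition. The
intersection over $k$ is the required residual set.

\subsection{Critical points}

For $f\in\Diff$ and $m\in\NN$, the set of \emph{$m$-critical points} is the
compact set
\[
\Gamma_m(f)=\big\{x\in M;\ \text{some unit $v\in T_xM$ has
$\|Df^j_xv\|\leq2$ for all $|j|\leq m$}\big\}.
\]

\begin{lemma}\label{l.critical}
The points whose full orbit misses $\Gamma_m(f)$ are contained in a (possibly
empty) hyperbolic set.
\end{lemma}

\begin{proof}
For $v\in T_xM$ write $v_j=Df^j_xv$. The points in question belong to the compact
invariant set $\Lambda$ of those $x$ for which
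\begin{equation}\label{e.double}
\|v_i\|\leq\tfrac12\max_{|j-i|\leq m}\|v_j\|
\qquad\text{for all $v\in T_xM$ and $i\in\ZZ$.}
\end{equation}
Let $x\in\Lambda$ and $C_0=\max\|Df\|^m$. As area is preserved, for each $n$ there
is a unit vector $v\in T_xM$ with $\|v_n\|\leq1$. By \eqref{e.double}, the maximum
of $\|v_j\|$ over $0\leq j\leq n$ is attained within distance $m$ of an endpoint, so
it is at most $C_0$. Taking an accumulation point as $n\to\infty$, we get a unit
vector $s$ with $\|s_j\|\leq C_0$ for all $j\geq0$. Then \eqref{e.double} and
induction on $k$ give
\[
\|s_j\|\leq 2^{-k}C_0\qquad\text{for all $j\geq km$.}
\]
The iterates of two independent vectors cannot both tend to zero, again because
area is preserved. So $E^s(x)=\{v;\ v_j\to0\text{ as }j\to+\infty\}$ is the line
$\RR s$. This line field is invariant and uniformly contracted, and it is
continuous because the displayed estimate passes to limits. Reversing time, we get
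$E^u$. Finally $E^s(x)\neq E^u(x)$, since otherwise $\|s_j\|$ would attain a maximum
over $\ZZ$, contrary to \eqref{e.double}. Thus $\Lambda$ is hyperbolic.
\end{proof}

\subsection{Neighborhoods}

We compare tangent spaces at nearby points by parallel transport along the
shortest geodesic. Let $\eps>0$ be less than $1$ and less than the injectivity
radius. We call $h\in\Diff$ \emph{$\eps$-small} if $d(h(z),z)<\eps$ and
$\|Dh_z-I\|<\eps$ at every $z\in M$. Given a neighborhood $\UU$ of $f$, there is
$\eps$ such that $f\circ h\in\UU$ whenever $h$ is $\eps$-small.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Perturbing along an orbit segment}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

When an orbit segment of length $n$ is cut at time $\ell$, we measure the
imbalance between its two parts by
\[
\Delta(x,n,\ell)=\log\|Df^\ell_x\|-\log\|Df^{n-\ell}_{f^\ell x}\|.
\]
In this section we show that, if the cut is made at a critical point, a
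perturbation removes all the growth except for this imbalance.

\begin{mainlemma}
For all small $\eps,\delta>0$ there are $m\in\NN$ and $K>0$ with the following
property. Let $f\in\Diff$, let $x$ be a non-periodic point, and suppose that
$m\leq\ell<n-m$ and $f^\ell x\in\Gamma_m(f)$. Then $x$ has a neighborhood $V$ such
that for every open set $U\subset V$ there is an $\eps$-small $h\in\Diff$
satisfying:
\begin{itemize}
\item[(i)] the sets $U,f(U),\dots,f^{n-1}(U)$ are pairwise disjoint, $h$ maps each
of them onto itself, and $h$ is the identity outside a compact subset of their
union;
\item[(ii)] $\log\|D(f\circ h)^n_z\|<|\Delta(x,n,\ell)|+K$ for all $z\in U$ outside
a set of measure at most $\delta\mu(U)$.
\end{itemize}
\end{mainlemma}

We first find a matrix $L$ that cancels the growth when it is inserted at time
$\ell$. It is a product of three conjugates of rotations. Two of them turn along
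a very thin ellipse whose major axis is the critical vector, and so are nearly
shears. We then realize each factor by a compactly supported flow, and distribute
the flows in small portions along the orbit.

\subsection{Two lemmas of linear algebra}

\begin{lemma}\label{l.cancel}
Let $A^-:E^-\to E$ and $A^+:E\to E^+$ be area preserving linear maps of Euclidean
planes, with norms $p$ and $q$. There are lines $a,b\subset E$ such that every
linear map $L:E\to E$ with $L(a)=b$ satisfies
\[
\|A^+LA^-\|\leq2\|L\|\max(p/q,\,q/p).
\]
\end{lemma}

\begin{proof}
Choose orthonormal bases in which $A^-=\mathrm{diag}(p,p^{-1})$ and
$A^+=\mathrm{diag}(q^{-1},q)$. This involves two bases of $E$, one for $A^-$ and one
for $A^+$. Let $a$ and $b$ be spanned by their respective first vectors. If
$L(a)=b$, the matrix $(l_{ij})$ of $L$ from the first basis to the second is upper
triangular, and
\[
A^+LA^-=\begin{pmatrix} l_{11}\,p/q & l_{12}/(pq)\\ 0 & l_{22}\,q/p\end{pmatrix}.
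\]
The bound follows, since $|l_{ij}|\leq\|L\|$ and $pq\geq1$.
\end{proof}

\begin{lemma}\label{l.steer}
Let $\alpha>0$ and $m>2/\alpha^2$. For $\rho>0$ put
\[
P=\mathrm{diag}(\rho,\rho^{-1}),\qquad \theta=\alpha/\rho^2,\qquad
S=PR_{m\theta}P^{-1}.
\]
Given lines $a,b\subset\RR^2$, for every large enough $\rho$ there are signs
$\sigma,\tau\in\{\pm1\}$ and an angle $|\beta|\leq\alpha$ such that
$L=S^\tau R_\beta S^\sigma$ satisfies $L(a)=b$ and $\|L\|\leq(m\alpha+2)^2$.
\end{lemma}

\begin{proof}
Let $t=m\alpha$. As $\rho\to\infty$,
\[
S^{\pm1}=\begin{pmatrix}\cos(t/\rho^2)&\mp\rho^2\sin(t/\rho^2)\\
\pm\rho^{-2}\sin(t/\rho^2)&\cos(t/\rho^2)\end{pmatrix}
\longrightarrow\begin{pmatrix}1&\mp t\\0&1\end{pmatrix}.
\]
For any vector $(u_1,u_2)$, one of the numbers $|u_1\mp tu_2|$ is at least $t|u_2|$.
So each line is sent by one of the two limit shears to a line whose angle with the
horizontal axis is at most $1/t<\alpha/2$. Hence, for suitable signs and large
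$\rho$, both $S^\sigma(a)$ and $S^{-\tau}(b)$ are within $\alpha/2$ of that axis, and
$\|S^{\pm1}\|\leq t+2$. Let $R_\beta$ take the first of these lines to the second.
\end{proof}

\subsection{Twist flows}

The next lemma is a variant of \cite[lemma 3.2]{B02}.

\begin{lemma}\label{l.twist}
For each $\kappa\in(0,1)$ there is $c>0$ with the following property. For every
bounded open set $\Omega\subset\RR^2$ and every $P\in\SL$, there is a smooth area
preserving flow $(\varphi^t)$, compactly supported in $\Omega$, such that for all
$t\in\RR$:
\begin{itemize}
\item[(i)] $D\varphi^t=PR_tP^{-1}$ on $\Omega$, outside a set of area at most
$\kappa\,\mathrm{area}(\Omega)$;
\item[(ii)] $\|A\,D\varphi^t_w\,A^{-1}-I\|\leq c\,|t|\,\|AP\|^2$ for every
$w\in\RR^2$ and every area preserving linear map $A$ from $\RR^2$ to a Euclidean
plane.
\end{itemize}
\end{lemma}

\begin{proof}
Take a smooth $F:\RR\to[0,1]$ equal to $1$ on $(-\infty,1-\kappa/4]$ and to $0$ on
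$[1,\infty)$, and let $c=1+\max|F'|$. The flow $w\mapsto R_{tF(|w|)}w$ preserves area
and is supported in the closed unit disk. Its derivative is everywhere within
$c|t|$ of $I$, and equals $R_t$ on a proportion at least $1-\kappa/2$ of the disk.
These properties are unaffected by translating and rescaling the disk.

By Vitali's covering lemma, finitely many disjoint closed disks in
$P^{-1}(\Omega)$ fill a proportion at least $1-\kappa/2$ of it. Put a copy of the
above flow in each one, call the result $\varphi_0^t$, and set
$\varphi^t=P\circ\varphi_0^t\circ P^{-1}$. Then (i) holds. So does (ii), because
$A\,D\varphi^t\,A^{-1}-I=(AP)(D\varphi_0^t-I)(AP)^{-1}$.
\end{proof}

\subsection{Proof of the Main Lemma}\label{ss.ML}

Let $c$ be given by lemma~\ref{l.twist} for $\kappa=\delta/3$. Put
$\alpha=\eps/(10c)$, fix an integer $m>2/\alpha^2$, and let
$K=\log\big(3(m\alpha+2)^2\big)$.

Let $f,x,n,\ell$ be as in the statement, let $y=f^\ell x$, and let $v\in T_yM$ be a
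unit vector as in the definition of $\Gamma_m(f)$. We identify a neighborhood of $y$
with an open subset of $\RR^2$ by a smooth chart that takes Riemannian area to
Lebesgue measure. After a linear change of coordinates, the chart identifies $T_yM$
isometrically with $\RR^2$, and $v$ with $(1,0)$. Write $A_j=Df^j_y$.

\subsubsection*{The matrices}
Let $a,b$ be the lines given by lemma~\ref{l.cancel} for $A^-=Df^\ell_x$ and
$A^+=Df^{n-\ell}_y$. Apply lemma~\ref{l.steer} to them, with $\rho$ so large that
also $\rho^2\geq\|A_j\|$ for $|j|\leq m$. We get $P,\theta,\sigma,\tau,\beta$ and $L$
such that
\begin{equation}\label{e.product}
\log\|Df^{n-\ell}_y\,L\,Df^\ell_x\|<|\Delta(x,n,\ell)|+K.
\end{equation}
For $|j|\leq m$ we have $\|A_jP\|\leq\rho\|A_jv\|+\rho^{-1}\|A_j\|\leq3\rho$, and hence
\begin{equation}\label{e.cost}
\theta\,\|A_jP\|^2\leq9\alpha .
\end{equation}
This is the only place where we use that $y$ is critical. All these choices are
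made before that of $V$.

\subsubsection*{The perturbation}
Take a neighborhood $V$ of $x$ such that $V,\dots,f^{n-1}(V)$ are pairwise disjoint
and $f^\ell(V)$ is relatively compact in the chart. It will be reduced twice below,
independently of $U$. Given an open set $U\subset V$, let $\Omega=f^\ell(U)$. Let
$\varphi^t$ and $\psi^t$ be the flows given by lemma~\ref{l.twist} for $(\Omega,P)$
and for $(\Omega,I)$, and put
\[
h_j=\begin{cases}
\varphi^{\sigma\theta}&\text{if $-m\leq j<0$,}\\
\psi^{\beta}&\text{if $j=0$,}\\
\varphi^{\tau\theta}&\text{if $0<j\leq m$.}
\end{cases}
\]
Define $h=f^j\circ h_j\circ f^{-j}$ on $f^j(\Omega)=f^{\ell+j}(U)$ for $|j|\leq m$, and
$h=\mathrm{id}$ elsewhere. Then $h\in\Diff$ and (i) holds.

Let us check that $h$ is $\eps$-small. Take $w\in\Omega$, and let $W$ be the matrix
of $D(h_j)_w$. By lemma~\ref{l.twist}(ii), together with \eqref{e.cost} if $j\neq0$
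and with $|\beta|\leq\alpha$ if $j=0$,
\[
\|A_jWA_j^{-1}-I\|\leq9c\alpha=\tfrac9{10}\eps .
\]
In particular $W$ stays in a bounded set that does not depend on $V$ or $U$. The
derivative of $h$ at $f^j(w)$ is $Df^j_{h_j(w)}\,W\,(Df^j_w)^{-1}$. Both $w$ and
$h_j(w)$ lie in $f^\ell(V)$, so as $V$ shrinks to $x$ the outer factors tend
uniformly to $A_j$ and $A_j^{-1}$. The diameters of the sets $f^{\ell+j}(V)$, which
bound the displacement of $h$, tend to zero. Thus $h$ is $\eps$-small once $V$ is
small enough.

\subsubsection*{The product}
On $f^j(\Omega)$ we have $f\circ h=f^{j+1}\circ h_j\circ f^{-j}$. These maps
telescope, and on $U$ we get
\[
(f\circ h)^n=f^{n-\ell}\circ H\circ f^\ell,\qquad\text{where }
H=h_m\circ\dots\circ h_{-m}=\varphi^{\tau m\theta}\circ\psi^\beta\circ\varphi^{\sigma m\theta}.
\]
The three factors of $H$ preserve $\Omega$ and area. By lemma~\ref{l.twist}(i) and
the chain rule, $DH=S^\tau R_\beta S^\sigma=L$ on $\Omega$, outside a set of measure
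at most $3\kappa\mu(\Omega)=\delta\mu(U)$. If $z\in U$ and $f^\ell z$ is not in this
exceptional set, then
\[
D(f\circ h)^n_z=Df^{n-\ell}_{H(f^\ell z)}\,L\,Df^\ell_z .
\]
As $V$ shrinks, the right-hand side tends uniformly to
$Df^{n-\ell}_y\,L\,Df^\ell_x$. So (ii) follows from the strict inequality
\eqref{e.product}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem A}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to prove proposition~\ref{p.main}. Let $f$ and $\UU$ be as in its
statement. Fix $\eps$ such that $f\circ h\in\UU$ for every $\eps$-small $h$, and let
$C=\log(2\max\|Df\|)$. Then $\log\|D(f\circ h)\|\leq C$ for all such $h$. Given a
small $\delta\in(0,1/2)$, we will find $g\in\UU$ with $\LE(g)\leq10C\delta$. Let $m$
and $K$ be given by the Main Lemma.

\subsection{First step. The tower}\label{ss.tower}

By lemma~\ref{l.critical} and the hypothesis on $f$, almost every orbit meets
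$\Gamma_m(f)$. So there is $r\in\NN$ such that
\[
Z=\{x;\ f^jx\notin\Gamma_m(f)\text{ for all }|j|\leq r\}
\]
has measure less than $\delta^2$. Fix $n$ with $\delta n>2(m+r)+1$ and
$C\delta n>K$.

Let $\Per$ be the set of periodic points of $f$. Rokhlin's lemma (see
\cite{Halmos}), applied to $f$ on $M\setminus\Per$, gives a measurable set
$B_0\subset M\setminus\Per$ such that $B_0,\dots,f^{n-1}(B_0)$ are pairwise disjoint
and $n\mu(B_0)>\mu(M\setminus\Per)-\delta$. Let $\nu(x)$ be the number of
$j\in\{0,\dots,n-1\}$ with $f^jx\in Z$. Then
$\int_{B_0}\nu\,d\mu\leq\mu(Z)<\delta^2$, so the part of $B_0$ where
$\nu\geq\delta n$ has measure less than $\delta/n$. Hence there is a compact set
$B\subset B_0$ such that
\begin{equation}\label{e.base}
\nu<\delta n\ \text{ on $B$},\qquad n\mu(B)>\mu(M\setminus\Per)-2\delta .
\end{equation}

\begin{lemma}\label{l.balance}
For each $x\in B$ there is $\ell$ such that $m\leq\ell<n-m$,
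$f^\ell x\in\Gamma_m(f)$ and $|\Delta(x,n,\ell)|\leq5C\delta n$.
\end{lemma}

\begin{proof}
The sequence $\Delta_j=\Delta(x,n,j)$ satisfies $\Delta_0\leq0\leq\Delta_n$ and
$|\Delta_{j+1}-\Delta_j|\leq2C$. So $|\Delta_{j_0}|\leq C$ for some $j_0$. Call
$j\in\{0,\dots,n\}$ good if $m+r\leq j<n-m-r$ and $f^jx\notin Z$. The number of
indices that are not good is at most $\nu(x)+2(m+r)+1<2\delta n<n$. Hence there is a
good $j$ with $|j-j_0|<2\delta n$. By the definition of $Z$, we have
$f^\ell x\in\Gamma_m(f)$ for some $\ell$ with $|\ell-j|\leq r$. Then $m\leq\ell<n-m$ and
$|\Delta_\ell|\leq C+2C(2\delta n+r)\leq5C\delta n$.
\end{proof}

\subsection{Second step. The diffeomorphism $g$}

Choose $p\in\NN$ so that the compact invariant set $Y=\{x;\ f^px=x\}$ satisfies
$\mu(\Per\setminus Y)<\delta$. Since $B$ is compact, it has an open neighborhood
$O\subset M\setminus Y$ such that $O,\dots,f^{n-1}(O)$ are pairwise disjoint.

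Apply the Main Lemma at each $x\in B$, with the $\ell$ of lemma~\ref{l.balance}. We
may take the resulting neighborhood to be a small open disk contained in $O$.
Finitely many of these disks, say $V_1,\dots,V_k$, cover $B$. The open sets
\[
U_i=V_i\setminus\big(\overline{V_1}\cup\dots\cup\overline{V_{i-1}}\big)
\]
are pairwise disjoint, and their union $U$ contains $B$ up to a null set. The Main
Lemma gives an $\eps$-small diffeomorphism for each $U_i$. These have disjoint
supports, so their composition $h$ is $\eps$-small as well. Let $g=f\circ h\in\UU$.

By (i), the sets $g^j(U)=f^j(U)$, $0\leq j<n$, are pairwise disjoint. Their union
$Q$ does not meet $Y$, and \eqref{e.base} gives
\begin{equation}\label{e.outside}
\mu\big(M\setminus(Y\cup Q)\big)<3\delta .
\end{equation}
By (ii) and lemma~\ref{l.balance}, $\log\|Dg^n\|<6C\delta n$ on $U$, outside a set of
measure at most $\delta\mu(U)$. On that set we still have $\log\|Dg^n\|\leq Cn$. As
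$n\mu(U)\leq1$, we obtain
\begin{equation}\label{e.inside}
\int_U\log\|Dg^n\|\,d\mu\leq7C\delta .
\end{equation}

\subsection{Third step. The bound for $\LE(g)$}\label{ss.estimate}

Near $Y$ we have $g=f$. A point of $Y$ with positive exponent is a hyperbolic fixed
point of $f^p$, hence isolated in $Y$. There are only countably many such points, so
$Y$ contributes nothing to $\LE(g)$.

On the $g$-invariant set $M\setminus Y$, define a function $\Phi\geq0$ as
$\log\|Dg^n\|$ on $U$, as $0$ on $Q\setminus U$, and as $C$ outside $Q$. Any finite
piece of a $g$-orbit splits into full passages through the tower $Q$, single steps
outside $Q$, and at most two partial passages. Therefore
\[
\log\|Dg^N_z\|\leq2Cn+\sum_{j=0}^{N-1}\Phi(g^jz)
\qquad\text{for all $z\in M\setminus Y$ and $N\geq1$.}
\]
Integrate, divide by $N$ and let $N\to\infty$. By \eqref{e.outside} and
\eqref{e.inside},
\[
\LE(g)\leq\int_{M\setminus Y}\Phi\,d\mu\leq7C\delta+3C\delta=10C\delta .
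\]
Since $C$ does not depend on $\delta$, proposition~\ref{p.main} and theorem A
follow. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The dichotomy for continuous cocycles}\label{s.cocycles}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $X$, $\mu$ and $T$ be as in theorem B, and give $C(X,\SL)$ the uniform topology.
For a bounded measurable $A:X\to\SL$ and $j\geq0$, put
$A^j(x)=A(T^{j-1}x)\cdots A(x)$ and $A^{-j}(x)=A^j(T^{-j}x)^{-1}$. Define $\LE(A)$,
$\Gamma_m(A)$ and $\Delta$ as before, with $A^j(x)$ in place of $Df^j_x$. Formula
\eqref{e.inf} remains valid. As in \cite{B02}, $A$ is called \emph{uniformly
hyperbolic} if almost everywhere there is a measurable invariant splitting
$\RR^2=E^s\oplus E^u$, with $E^s$ contracted in the future and $E^u$ in the past at a
uniform exponential rate. By the cone criterion, this is an open condition.

\begin{proof}[Proof of theorem B]
If $\mu$ has an atom, it is carried by a periodic orbit, and every $A$ satisfies the
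dichotomy. So assume that $\mu$ has no atoms; Rokhlin's lemma then applies to $T$.
As in section~\ref{ss.reduction}, it is enough to approximate a continuous $A$ that
is not uniformly hyperbolic by continuous cocycles with arbitrarily small $\LE$.

Take small $\alpha,\delta>0$. Define $m$ and $K$ from $\alpha$ as in
section~\ref{ss.ML}, and let $C=\log(2\max\|A\|)$. The splitting in
lemma~\ref{l.critical} was constructed one orbit at a time, with uniform constants.
So $\mu(\Gamma_m(A))=0$ would make $A$ uniformly hyperbolic. By ergodicity, almost
every orbit therefore meets $\Gamma_m(A)$. Section~\ref{ss.tower} now gives $n$, the
base $B$ of a tower of measure greater than $1-2\delta$, and a time $\ell$ for each
$x\in B$.

For $x\in B$, choose $P,\theta,\sigma,\tau,\beta$ and $L$ as in section~\ref{ss.ML},
with $A_j=A^j(T^\ell x)$. For $|j|\leq m$, let $W_j$ be $PR_{\sigma\theta}P^{-1}$,
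$R_\beta$ or $PR_{\tau\theta}P^{-1}$, according as $j<0$, $j=0$ or $j>0$. Multiply
$A(T^{\ell+j}x)$ on the right by $A_jW_jA_j^{-1}$, which is within $9\alpha$ of $I$ by
\eqref{e.cost}. The product along the orbit segment becomes
$A^{n-\ell}(T^\ell x)\,L\,A^\ell(x)$, whose norm is less than $e^{6C\delta n}$ by
\eqref{e.product}.

The same multipliers give this strict bound for all $n$-tuples of matrices near
$(A(x),\dots,A(T^{n-1}x))$. Countably many such neighborhoods account for all
$x\in B$, so the multipliers can be chosen measurably. We obtain a cocycle
$\tilde A=A\exp\xi$, where $\xi:X\to\mathfrak{sl}(2,\RR)$ is measurable, vanishes off
the tower, and satisfies $\|\xi\|\leq10\alpha$. The estimate of
section~\ref{ss.estimate}, with $U=B$ and $Y=\varnothing$, gives
$\LE(\tilde A)\leq10C\delta$.

Fix $N$ such that $\frac1N\int\log\|\tilde A^N\|\,d\mu<11C\delta$. By Lusin's theorem
there is a continuous $\xi':X\to\mathfrak{sl}(2,\RR)$, with $\|\xi'\|\leq10\alpha$,
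that agrees with $\xi$ outside a set of arbitrarily small measure. If this measure
is small enough, the continuous cocycle $A'=A\exp\xi'$ satisfies the same integral
inequality. By \eqref{e.inf}, $\LE(A')<11C\delta$. Since $\alpha$ and $\delta$ are
arbitrarily small, the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Avila} A. Avila, \emph{On the regularization of conservative maps},
Acta Math. 205 (2010), 5--18.

\bibitem{AB07} A. Avila and J. Bochi, \emph{A uniform dichotomy for generic
$\SL$ cocycles over a minimal base}, Bull. Soc. Math. France 135 (2007), 407--417.

\bibitem{ABnotes} A. Avila and J. Bochi, \emph{Trieste lecture notes on Lyapunov
exponents, part I}, ICTP, 2008.

\bibitem{B02} J. Bochi, \emph{Genericity of zero Lyapunov exponents}, Ergodic
Theory Dynam. Systems 22 (2002), 1667--1696.

\bibitem{B10} J. Bochi, \emph{$C^1$-generic symplectic diffeomorphisms: partial
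hyperbolicity and zero centre Lyapunov exponents}, J. Inst. Math. Jussieu 9 (2010),
49--93.

\bibitem{BV04} J. Bochi and M. Viana, \emph{Lyapunov exponents: how frequently are
dynamical systems hyperbolic?}, in Modern dynamical systems and applications,
Cambridge Univ. Press, 2004, 271--297.

\bibitem{BV05} J. Bochi and M. Viana, \emph{The Lyapunov exponents of generic
volume-preserving and symplectic maps}, Ann. of Math. 161 (2005), 1423--1485.

\bibitem{Halmos} P. Halmos, \emph{Lectures on ergodic theory}, Math. Soc. Japan,
1956.

\bibitem{ManeQA} R. Ma\~n\'e, \emph{Quasi-Anosov diffeomorphisms and hyperbolic
manifolds}, Trans. Amer. Math. Soc. 229 (1977), 351--370.

\bibitem{ManeICM} R. Ma\~n\'e, \emph{Oseledec's theorem from the generic viewpoint},
Proc. Int. Congress of Mathematicians (Warsaw, 1983), 1269--1276.

\bibitem{ManeSketch} R. Ma\~n\'e, \emph{The Lyapunov exponents of generic area
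preserving diffeomorphisms}, in International Conference on Dynamical Systems
(Montevideo, 1995), Pitman Res. Notes Math. 362, 1996, 110--119.

\bibitem{PRH} E. Pujals and F. Rodriguez Hertz, \emph{Critical points for surface
diffeomorphisms}, J. Mod. Dyn. 1 (2007), 615--648.

\bibitem{SS} R. Sacker and G. Sell, \emph{Existence of dichotomies and invariant
splittings for linear differential systems I}, J. Differential Equations 15 (1974),
429--458.

\bibitem{Selgrade} J. Selgrade, \emph{Isolated invariant sets for flows on vector
bundles}, Trans. Amer. Math. Soc. 203 (1975), 359--390.

\bibitem{Viana} M. Viana, \emph{Lectures on Lyapunov exponents}, Cambridge Stud.
Adv. Math. 145, Cambridge Univ. Press, 2014.

\bibitem{Xia} Z. Xia, \emph{Hyperbolic invariant sets with positive measures},
Discrete Contin. Dyn. Syst. 15 (2006), 811--818; arXiv:math/0503437.

\bibitem{Zehnder} E. Zehnder, \emph{Note on smoothing symplectic and volume
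preserving diffeomorphisms}, Lecture Notes in Math. 597, Springer, 1977, 828--854.

\end{thebibliography}

\end{document}
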